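\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hs}{\mathscr H}
\newcommand{\ler}{\mathbf L}
\newcommand{\cau}{\mathbf C}
\newcommand{\lma}{\langle\langle}
\newcommand{\rma}{\rangle\rangle}
\newcommand{\Om}{\overline\Omega}

\begin{document}

\title[The Leray transform and projective duality]
{The Leray transform and projective duality:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Barrett's theorem that the norm of the Leray transform of a strongly $\C$-convex hypersurface is the reciprocal of the inf-sup constant of the pairing between the invariant Hardy spaces of the hypersurface and its dual. The $L^2$ boundedness of the transform is not quoted. It follows from the duality and a single H\"older estimate.
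\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\CP^n$ be a domain with smooth strongly $\C$-convex boundary $S$, and let $S^*$ be the hypersurface whose points are the complex tangent hyperplanes of $S$. Barrett [Bar] equipped $S$ and $S^*$ with M\"obius-invariant Hardy spaces and a bilinear pairing. He proved that the inf-sup constant of the pairing is the reciprocal of the norm of the Leray transform. This is a sharp Hilbert space form of the duality of Martineau [Mar] and A\u{\i}zenberg [Aiz]; see also Lindholm [Lin].

The proof in [Bar] computes with projective normal forms for $S$ and $S^*$, corrects Fefferman's measure by a scalar invariant, and transposes truncated singular integrals. It takes its hardest step, the $L^2$ theory of the transform, from Kerzman and Stein [KeSt]. Lanzani and Stein [LaSt] later obtained that theory, under much weaker smoothness assumptions, from the $T(1)$ theorem.

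Here we prove the full theorem, boundedness included, without normal forms or the theory of singular integrals. Three observations replace them.
\begin{itemize}
\item The weight in the invariant norm is a power of the Jacobian of the dual map. The norms on $S$ and $S^*$ are exactly dual because inverse maps have reciprocal Jacobians.
\item The Leray transforms of $S$ and $S^*$ are transposes of each other. This is the reproducing formula at the origin, applied to the Leray integral of a product.
\item One H\"older estimate therefore controls both the transform and its adjoint. Repeated use of the Cauchy--Schwarz inequality turns it into an $L^2$ estimate.
\end{itemize}
Beyond calculus and Hilbert space basics, we use only the Cauchy--Fantappi\`e formula.

The passage from H\"older to $L^2$ bounds is Kre\u{\i}n's lemma [Kre], which was applied to singular integrals by Wittmann [Wit], Fabes, Mitrea and Mitrea [FMM], and Bramanti [Bra]. The H\"older estimate is of the classical Plemelj--Privalov type, for the quasi-distance used in [LaSt]. Dual affine coordinates are used as in [Lin] and [BaEd]. The pairing, the norms and, in substance, the closing Hilbert space step are Barrett's.

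We state the theorem in \S\ref{S:state}. The dual hypersurface is treated in \S\ref{S:dual}, and the pairing and norms in \S\ref{S:pair}. In \S\ref{S:int} we study the Leray integral on H\"older functions, and in \S\ref{S:proj} we pass to $L^2$ and finish the proof.

\section{Statement of the main theorem}\label{S:state}

A dot denotes the bilinear product $Z\cdot W=\sum Z_jW_j$. The point $[W]$ of the dual space $\CP^{n*}$ is the hyperplane $\{[Z]:Z\cdot W=0\}$. A \emph{section} always means a section of $\mathscr O(-n,0)$, that is, a function with $F(aZ)=a^{-n}F(Z)$. Its affine coefficient is $f(z)=F(1,z)$.

Let $S\subset\CP^n$, $n\ge1$, be a smooth compact connected hypersurface bounding $\Omega=\{\rho<0\}$, and let $H_\zeta S$ be its complex tangent space at $\zeta$. Strong $\C$-convexity means:
\begin{itemize}
\item[(C1)] each complex tangent hyperplane meets $\Om$ only at the point of tangency;
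\item[(C2)] in affine coordinates, the real Hessian of $\rho$ is positive definite on each $H_\zeta S$.
\end{itemize}
(Condition (C1) is known to follow from (C2); see [APS, \S2.5].) Proposition \ref{P:dual} will show that $S^*$ is again strongly $\C$-convex, so the definitions below apply to it too.

With subscripts denoting derivatives, put
\[
\delta_1=\det\begin{pmatrix}0&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix},
\qquad
\delta_2=\det\begin{pmatrix}
0&0&\rho_k&0\\ 0&0&0&\rho_{\bar k}\\
\rho_j&0&\rho_{jk}&\rho_{j\bar k}\\
0&\rho_{\bar j}&\rho_{\bar jk}&\rho_{\bar j\bar k}\end{pmatrix}.
\]
Barrett's norm on sections over $S$ is
\begin{equation}\label{E:norm}
\|F\|_S^2=2\int_{S\cap\C^n}|f|^2\,|\delta_1|\,|\delta_2|^{-\frac n{2n+2}}\,\frac{dS}{\|d\rho\|}.
\end{equation}
Write $L^2(S)$ for the resulting Hilbert space. Let $A(\Omega)$ consist of the sections continuous on $\Om$ and holomorphic in $\Omega$. The Hardy space $\hs(S)$ is the closure of $A(\Omega)$ in $L^2(S)$.

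The incidence manifold $\mathscr I=\{([Z],[W]):Z\cdot W=0\}$ has complex dimension $2n-1$. It contains the graph $\Gamma_S$ of the map sending a point of $S$ to its complex tangent hyperplane. We orient $\Gamma_S\cong S$ as the boundary of $\Omega$. For sections $F$ over $S$ and $G$ over $S^*$, set
\[
\theta=W\cdot dZ,\qquad
\nu=\frac{2^{1-n}}{(n-1)!}\,\theta\wedge(d\theta)^{n-1},\qquad
\lma F,G\rma=\int_{\Gamma_S}FG\,\nu .
\]
The \emph{Leray integral} of $F$ is the holomorphic section on $\Omega$ given by
\[
\cau_SF(P)=\kappa^{-1}\lma F,\Phi_P\rma,\qquad
\Phi_P(W)=(P\cdot W)^{-n},\qquad \kappa=\frac{2(-\pi i)^n}{(n-1)!}.
\]

\begin{Thm}[Barrett]\label{T:main}
Let $S$ be strongly $\C$-convex. The norm \eqref{E:norm} is M\"obius-invariant and independent of $\rho$. For smooth $F$ we have $\cau_SF\in A(\Omega)$, and the map $F\mapsto\cau_SF|_S$ extends to a bounded projection $\ler_S$ of $L^2(S)$ onto $\hs(S)$, the \emph{Leray transform}. Moreover:
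\begin{itemize}
\item[(a)] For $M\in SL(n+1,\C)$,
\[
\lma F\circ M,\;G\circ{}^tM^{-1}\rma_{S,S^*}=\lma F,G\rma_{M(S),M(S)^*}.
\]
\item[(b)] If $S_t$ is an isotopy, $F$ is holomorphic near $\bigcup S_t$ and $G$ is holomorphic near $\bigcup S_t^*$, then $\lma F,G\rma_{S_t,S_t^*}$ does not depend on $t$.
\item[(c)] For $F\in L^2(S)$ and $G\in L^2(S^*)$,
\[
\|F\|_S=\max_{\|G'\|_{S^*}\le1}|\lma F,G'\rma|,\qquad
\|G\|_{S^*}=\max_{\|F'\|_S\le1}|\lma F',G\rma|.
\]
\item[(d)] The two inf-sup constants in {\rm(e)} are positive, and each bounded linear functional on either Hardy space is the pairing with a unique element of the other.
\item[(e)] We have $\|\ler_S\|=\|\ler_{S^*}\|$ and
\[
\frac1{\|\ler_S\|}
=\inf_{\substack{F\in\hs(S)\\ \|F\|=1}}\ \sup_{\substack{G\in\hs(S^*)\\ \|G\|\le1}}|\lma F,G\rma|
=\inf_{\substack{G\in\hs(S^*)\\ \|G\|=1}}\ \sup_{\substack{F\in\hs(S)\\ \|F\|\le1}}|\lma F,G\rma| .
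\]
\end{itemize}
\end{Thm}

In [Bar] the operator $\ler_S$ is written with a principal value. Remark \ref{R:pv} checks that it is the same operator.

\section{The dual hypersurface}\label{S:dual}

Translate the complex tangent hyperplane at $\zeta$ slightly along the outer normal. Near $\zeta$ this increases $\rho$, and away from $\zeta$ the hyperplane stays off $\Om$ by (C1). So every complex tangent hyperplane is a limit of hyperplanes that miss $\Om$.

Sending one of the latter to infinity, we obtain coordinates in which
\begin{equation}\label{E:chart}
0\in\Omega\Subset\C^n .
\end{equation}
On $\CP^{n*}$ we use the affine coordinates $W=(1,\eta)$. With $\rho'=(\rho_1,\dots,\rho_n)$, the complex tangent hyperplane at $\zeta$ is
\[
\{p:1+p\cdot w(\zeta)=0\},\qquad w(\zeta)=-\frac{\rho'(\zeta)}{\zeta\cdot\rho'(\zeta)} .
\]
The denominator is nonzero by (C1). Along $S$ we have
\begin{equation}\label{E:contact}
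\zeta\cdot w=-1,\qquad \zeta\cdot dw=-w\cdot d\zeta .
\end{equation}

\begin{Prop}\label{P:dual}
The map $w$ is a diffeomorphism of $S$ onto a strongly $\C$-convex hypersurface $S^*$, the boundary of the bounded domain
\[
\Omega^*=\{\eta:1+p\cdot\eta\ne0\text{ for all }p\in\Om\}\ni0 .
\]
We have $dw(H_\zeta S)=H_{w(\zeta)}S^*$, and the complex tangent hyperplane of $S^*$ at $w(\zeta)$ is $\{\eta:1+\zeta\cdot\eta=0\}$. Thus the roles of $S$ and $S^*$ are symmetric.
\end{Prop}

\begin{proof}
For $X\in H_\zeta S$ put $Q(X)=\sum\rho_{jk}X_jX_k$ and $\mathscr L(X)=\sum\rho_{j\bar k}X_j\bar X_k$. The real Hessian is $2(\operatorname{Re}Q+\mathscr L)$, and
\[
Q(X)+\mathscr L(X)=-(\zeta\cdot\rho')\;X\cdot dw(X).
\]
Replacing $X$ by $e^{it}X$ rotates $Q$ and fixes $\mathscr L$. Hence (C1) gives $|Q|\le\mathscr L$, and (C2) says that this inequality is strict for $X\neq0$. So, given (C1), condition (C2) is equivalent to
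\begin{equation}\label{E:nondeg}
X\cdot dw(X)\ne0\quad\text{for all nonzero }X\in H_\zeta S .
\end{equation}

The map $w$ is injective by (C1). If $X$ is tangent to $S$ and $dw(X)=0$, then $X\in H_\zeta S$ by \eqref{E:contact}, so $X=0$ by \eqref{E:nondeg}. Thus $w$ is an embedding. By \eqref{E:contact} and a dimension count, $dw(H_\zeta S)=\{Y:\zeta\cdot Y=0\}$. This identifies the complex tangent hyperplanes of $S^*$.

The set $\Omega^*$ is open, and it is bounded because $0\in\Omega$. A boundary point of $\Omega^*$ is a hyperplane that meets $\Om$ but not $\Omega$, hence a complex tangent hyperplane. The converse was noted above. So $\Omega^*$ is the domain enclosed by $S^*$.

The hyperplane $\{1+\zeta\cdot\eta=0\}$ misses $\Omega^*$ by definition, and by (C1) it meets $S^*$ only at $w(\zeta)$. Thus (C1) holds for $S^*$. So does \eqref{E:nondeg}, which is symmetric in $\zeta$ and $w$.
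\end{proof}

\section{The pairing and the invariant norms}\label{S:pair}

Multiplying $Z$ and $W$ by nonvanishing functions $a$ and $b$ multiplies $\theta$ by $ab$, because $Z\cdot W=0$. It therefore multiplies $\nu$ by $(ab)^n$, so $FG\,\nu$ is a well-defined form. The substitution $(Z,W)\mapsto(MZ,{}^tM^{-1}W)$ preserves $\theta$, which proves (a). Where $F$ and $G$ are holomorphic, $FG\,\nu$ is a holomorphic form of top degree on $\mathscr I$ and so is closed. Stokes' theorem on the chain swept out by the $\Gamma_{S_t}$ proves (b).

To treat the norms, represent $\zeta\in S$ and its complex tangent hyperplane locally by smooth vectors $Z$ and $W$. Take a real basis $X_1,\dots,X_{2n-2}$ of $H_\zeta S$ and vectors $V,V^*\in\C^{n+1}$ with $W\cdot V=Z\cdot V^*=1$. Put
\begin{align*}
D&=\bigl|\det\nolimits_\R\bigl(Z,iZ,dZ(X_1),\dots,dZ(X_{2n-2}),V,iV\bigr)\bigr|,\\
D^*&=\bigl|\det\nolimits_\R\bigl(W,iW,dW(X_1),\dots,dW(X_{2n-2}),V^*,iV^*\bigr)\bigr|.
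\end{align*}
The first $2n$ columns form a real basis of $\{Y:W\cdot Y=0\}$ in the first case, and of $\{Y:Z\cdot Y=0\}$ in the second, by Proposition \ref{P:dual}. So the Jacobian $J=D^*/D$ is positive and independent of $V$, $V^*$ and the $X_k$. It is clearly $SL(n+1,\C)$-invariant. Define
\begin{equation}\label{E:mu}
\mu_S=J^{-\frac n{2n+2}}|\nu|,\qquad \mu_{S^*}=J^{\frac n{2n+2}}|\nu| .
\end{equation}
The second formula is the first one applied to $S^*$, since exchanging $Z$ and $W$ inverts $J$ and changes $\theta$ to $-\theta$.

Rescaling by $a$ and $b$ multiplies $D$ by $|a|^{2n}|b|^{-2}$ and $D^*$ by $|b|^{2n}|a|^{-2}$, hence $\mu_S$ by $|a|^{2n}$. Thus $|F|^2\mu_S$ is a well-defined M\"obius-invariant density on $S$.

\begin{Prop}\label{P:norm}
For every affine chart and every defining function, \eqref{E:norm} equals $\int_S|F|^2\mu_S$. The form $\nu$ vanishes nowhere on $\Gamma_S$.
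\end{Prop}

\begin{proof}
Take $Z=(1,\zeta)$, $W=(-\zeta\cdot\rho',\rho')$, $V^*=(1,0)$, and $V=(0,v)$ with $\rho'\cdot v=1$. Then
\[
D=|\det\nolimits_\R(X_k,v,iv)|,\qquad D^*=|\det\nolimits_\R(\rho',i\rho',d\rho'(X_k))| .
\]
The matrix defining $\delta_2$ represents, in the variables $(t,\bar t,X,\bar X)$, the real-linear map
\[
(t,X)\mapsto\bigl(\rho'\cdot X,\;t\rho'+d\rho'(X)\bigr)
\]
of $\C\times\C^n$. The basis $(1,0),(i,0),(0,X_k),(0,v),(0,iv)$ has determinant $\pm D$. Its image $(0,\rho'),(0,i\rho'),(0,d\rho'(X_k)),(1,*),(i,*)$ has determinant $\pm D^*$. Hence $|\delta_2|=J$.

Next, $\theta=\partial\rho$. After a unitary change of variables, $\rho_j=0$ for $j<n$ at the point considered. Let $\ell=\det(\rho_{j\bar k})_{j,k<n}$, which is positive by (C2). Then $|\nu|=|\rho_n|\,\ell\,dS$, $|\delta_1|=|\rho_n|^2\ell$ and $\|d\rho\|=2|\rho_n|$. So $|\nu|=2|\delta_1|\,dS/\|d\rho\|>0$.
\end{proof}

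All our objects are now known to be invariant. From here on we assume \eqref{E:chart}, take $Z=(1,\zeta)$ and $W=(1,w(\zeta))$, and replace sections by their affine coefficients. We identify functions on $S^*$ with functions on $S$ by means of $w$.

Write $\nu=u\,\mu_S$, where $u$ is smooth and nowhere zero. By \eqref{E:mu}, $\mu_{S^*}=|u|^2\mu_S$. Therefore $Ug=\overline{ug}$ is a conjugate-linear isometry of $L^2(S^*)$ onto $L^2(S)$, and
\begin{equation}\label{E:U}
\lma f,g\rma=(f,Ug),
\end{equation}
where $(\cdot,\cdot)$ is the inner product of $L^2(S)$. This proves (c).

\section{The Leray integral}\label{S:int}

\subsection{The reproducing formula}
The Cauchy--Fantappi\`e formula ([Ler]; [Ran, Ch.~IV]) is the following statement. Let $\Omega\Subset\C^n$ have smooth boundary $S$, let $p\in\Omega$, and let $a:S\to\C^n$ be smooth with $a(\zeta)\cdot(\zeta-p)\ne0$ on $S$. Then for $f\in A(\Omega)$,
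\[
f(p)=\frac1{(2\pi i)^n}\int_Sf(\zeta)\,
\frac{(a\cdot d\zeta)\wedge\bigl(d(a\cdot d\zeta)\bigr)^{n-1}}{(a\cdot(\zeta-p))^n}.
\]

For $p\in\Om$ and $\zeta\in S$ put
\[
\Delta(p,\zeta)=1+p\cdot w(\zeta)=(p-\zeta)\cdot w(\zeta),\qquad K=\Delta^{-n}.
\]
Let $\lambda$ be the complex measure on $S$ given by $\nu/\kappa=(-2\pi i)^{-n}\theta\wedge(d\theta)^{n-1}$. Writing $\cau=\cau_S$, we have
\[
\cau f(p)=\int_Sf(\zeta)K(p,\zeta)\,d\lambda(\zeta),\qquad \lma f,g\rma=\kappa\int_Sfg\,d\lambda .
\]
The choice $a=-w$ shows that $\cau f=f$ for $f\in A(\Omega)$. Since $K(0,\zeta)=1$,
\begin{equation}\label{E:mean}
\int_Sf\,d\lambda=f(0)\qquad\text{for }f\in A(\Omega).
\end{equation}

By \eqref{E:contact}, the corresponding measure for $S^*$ is $\pm\lambda$. Both measures have total mass $1$ by \eqref{E:mean}, so they are equal. Thus $S$ and $S^*$ define the same pairing, and the kernel of $\cau_{S^*}$ on the boundary is $K$ with its variables exchanged.

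\subsection{Size estimates}
Put $\tau=|\Delta|^{1/2}$. The constants in $\lesssim$ depend only on $S$, $\rho$ and the exponents shown.

\begin{Prop}\label{P:size}
For $p\in\Om$, $z,\zeta\in S$ and $r,\alpha>0$,
\begin{gather}
|\rho(p)|+|p-\zeta|^2\lesssim\tau(p,\zeta)^2\lesssim|p-\zeta|,\label{E:s1}\\
|\Delta(p,\zeta)-\Delta(z,\zeta)|\lesssim\tau(p,z)\bigl(\tau(p,z)+\tau(z,\zeta)\bigr),\label{E:s2}\\
\int_{\tau(p,\cdot)\le r}\tau(p,\cdot)^{\alpha-2n}\,dS\lesssim r^\alpha,\qquad
\int_{\tau(p,\cdot)>r}\tau(p,\cdot)^{-\alpha-2n}\,dS\lesssim r^{-\alpha}.\label{E:s3}
\end{gather}
\end{Prop}

\begin{proof}
Let $q$ be the point nearest to $p$ on the complex tangent hyperplane at $\zeta$. Then $|p-q|$ is comparable to $|\Delta(p,\zeta)|$. We have $\rho(q)\gtrsim|q-\zeta|^2$, by (C2) and Taylor's formula when $q$ is near $\zeta$, and by (C1) and compactness otherwise. Hence
\[
|\rho(p)|+|q-\zeta|^2\lesssim\rho(q)-\rho(p)\lesssim|\Delta(p,\zeta)| .
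\]
Since $|p-\zeta|\le|p-q|+|q-\zeta|$ and $\Delta$ is bounded, the first half of \eqref{E:s1} follows. The second half is clear.

From $z\cdot w(z)=-1$ we get the identity
\begin{equation}\label{E:id}
\Delta(p,\zeta)-\Delta(z,\zeta)=\Delta(p,z)+(p-z)\cdot\bigl(w(\zeta)-w(z)\bigr).
\end{equation}
Together with \eqref{E:s1} it gives \eqref{E:s2}.

Finally, suppose that $z$ and $\zeta$ lie in $B=\{\tau(p,\cdot)\le r\}\subset S$. Then $|\zeta-z|\lesssim r$ by \eqref{E:s1}. Also $|\Delta(\zeta,z)|\lesssim r^2$, by \eqref{E:id} with $z$ and $\zeta$ exchanged. So the orthogonal projection of $B-z$ to $T_zS$ lies in a box of size $O(r)$ in the $2n-2$ directions of $H_zS$ and $O(r^2)$ in the remaining direction. For small $r$, the part of $S$ containing $B$ is a graph of bounded slope over $T_zS$. Thus $B$ has area $O(r^{2n})$, a bound that is trivial for large $r$. Summing over dyadic shells gives \eqref{E:s3}.
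\end{proof}

Let $\Lambda$ be the space of functions on $S$ for which
\[
\|f\|_\Lambda=\sup|f|+\sup_{z\ne\zeta}\frac{|f(z)-f(\zeta)|}{\tau(z,\zeta)^{1/2}}<\infty .
\]
Passing from $S$ to $S^*$ exchanges the arguments of $\tau$, so it does not change $\Lambda$. By \eqref{E:s1}, $\Lambda$ contains the smooth functions, and its elements are H\"older continuous of order $1/4$ in the usual sense.

\subsection{Boundary values and transposition}
Whenever $f$ is continuous and $\cau f\in A(\Omega)$, write $Lf=\cau f|_S$. Let $L'$ be the same operation for $S^*$.

\begin{Prop}\label{P:transp}
If $g\in\Lambda$, then $\cau g\in A(\Omega)$ and
\begin{equation}\label{E:bv}
Lg(z)=g(z)+\int_S\bigl(g(\zeta)-g(z)\bigr)K(z,\zeta)\,d\lambda(\zeta).
\end{equation}
If in addition $f$ is continuous and $\cau f\in A(\Omega)$, then
\begin{equation}\label{E:transp}
\lma Lf,g\rma=\lma f,L'g\rma .
\end{equation}
\end{Prop}

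\begin{proof}
Extend $g$ to a H\"older function of order $1/4$ on $\Om$. For continuous $f$ and $p\in\Om$ put
\[
E_f(p)=\int_S\bigl(g(\zeta)-g(p)\bigr)K(p,\zeta)f(\zeta)\,d\lambda(\zeta).
\]
The integrand is $O(\tau(p,\zeta)^{1/4-2n})$ by \eqref{E:s1}. By \eqref{E:s3}, cutting it off continuously where $\tau\le r$ changes $E_f$ by $O(r^{1/4})$, uniformly in $p$. So $E_f$ is continuous on $\Om$. In $\Omega$ we have
\[
\cau(fg)=g\,\cau f+E_f .
\]
Taking $f=1$, for which $\cau f=1$, proves the first assertion. Applied to $S^*$, that assertion reads
\[
L'g(\zeta)=g(\zeta)+\int_S\bigl(g(z)-g(\zeta)\bigr)K(z,\zeta)\,d\lambda(z).
\]

Now suppose $\cau f\in A(\Omega)$. Then $\cau(fg)\in A(\Omega)$ as well, and \eqref{E:mean} gives
\begin{align*}
\int_Sfg\,d\lambda=\cau(fg)(0)
&=\int_S\bigl(g\,Lf+E_f\bigr)\,d\lambda\\
&=\int_Sg\,Lf\,d\lambda+\int_Sf\,(g-L'g)\,d\lambda .
\end{align*}
The last step is Fubini's theorem for an absolutely convergent integral. Cancelling $\int_S fg\,d\lambda$ leaves \eqref{E:transp}.
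\end{proof}

\subsection{The H\"older estimate}

\begin{Prop}\label{P:holder}
The operators $L$ and $L'$ are bounded on $\Lambda$.
\end{Prop}

\begin{proof}
By symmetry it suffices to treat $L$. Let $\|f\|_\Lambda\le1$. Then $|Lf|\lesssim1$ by \eqref{E:bv} and \eqref{E:s3}.

Take distinct $z_1,z_2\in S$ and put $r=\tau(z_1,z_2)$. Let $p\in\Omega$ lie on the inner normal at $z_1$ at distance $\varepsilon r^2$, where $\varepsilon>0$ is a small constant depending only on $S$. Then $|\rho(p)|\gtrsim r^2$, so $\tau(p,\cdot)\gtrsim r$ on $S$ by \eqref{E:s1}. Let $z$ be either $z_1$ or $z_2$. Since $\Delta$ is Lipschitz in its first variable, $\tau(p,z)\lesssim r$. Since $\cau1=1$,
\[
Lf(z)-\cau f(p)=\int_S\bigl(f(\zeta)-f(z)\bigr)\bigl(K(z,\zeta)-K(p,\zeta)\bigr)\,d\lambda(\zeta).
\]

Write $\tau$ for $\tau(z,\zeta)$. By \eqref{E:s2}, $|\Delta(p,\zeta)-\Delta(z,\zeta)|\lesssim r(r+\tau)$. Fix $R\geq1$ so large that this difference is at most $\tau^2/2$ when $\tau>Rr$. In that region the two kernels differ by $O(r\tau^{-2n-1})$. Where $\tau\le Rr$, both are $O(\tau^{-2n})$. Thus \eqref{E:s3} gives
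\[
|Lf(z)-\cau f(p)|\lesssim\int_{\tau\le Rr}\tau^{\frac12-2n}\,dS+r\int_{\tau>Rr}\tau^{-\frac12-2n}\,dS\lesssim r^{1/2}.
\]
The same $p$ serves for $z_1$ and $z_2$, so $|Lf(z_1)-Lf(z_2)|\lesssim r^{1/2}$.
\end{proof}

\section{The projection operator}\label{S:proj}

We can now prove the remaining parts of Theorem \ref{T:main}.

\subsection{Boundedness}
The maps $U$ and $U^{-1}$ are bounded on $\Lambda$, and hence so is $L^\dagger=UL'U^{-1}$. By \eqref{E:U} and \eqref{E:transp},
\[
(Lf,h)=(f,L^\dagger h)\qquad\text{for }f,h\in\Lambda .
\]
So $T=L^\dagger L$ is symmetric for the $L^2$ inner product, and it has finite operator norm $N$ on $\Lambda$.

What follows is Kre\u{\i}n's argument. Let $f\in\Lambda$ with $\|f\|_S=1$. Then $\|T^mf\|_S^2=(T^{2m}f,f)\le\|T^{2m}f\|_S$ for every $m$. Also $\|\cdot\|_S\le C\|\cdot\|_\Lambda$ for some $C$. Therefore
\[
\|Lf\|_S^2\le\|Tf\|_S\le\bigl\|T^{2^k}f\bigr\|_S^{2^{-k}}\le N\bigl(C\|f\|_\Lambda\bigr)^{2^{-k}} .
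\]
Letting $k\to\infty$ gives $\|Lf\|_S^2\le N$.

Thus $L|_\Lambda$ extends to a bounded operator $\ler_S$ on $L^2(S)$. Likewise $L'|_\Lambda$ extends to $\ler_{S^*}$. By continuity,
\begin{equation}\label{E:adj}
\lma\ler_Sf,g\rma=\lma f,\ler_{S^*}g\rma\qquad\text{for }f\in L^2(S),\ g\in L^2(S^*).
\end{equation}

\subsection{The range}
Since $L\Lambda\subset A(\Omega)$, the range of $\ler_S$ lies in $\hs(S)$. If $f\in A(\Omega)$, then $Lf=f$. So for all $g\in\Lambda$, \eqref{E:transp} and \eqref{E:adj} give
\[
\lma f,g\rma=\lma f,L'g\rma=\lma\ler_Sf,g\rma .
\]
Hence $\ler_Sf=f$, and $\ler_S$ is a projection onto $\hs(S)$. The same holds for $S^*$.

\subsection{Proof of (d) and (e)}
By \eqref{E:U} and \eqref{E:adj}, the Hilbert space adjoint of $\ler_S$ is $U\ler_{S^*}U^{-1}$. This gives $\|\ler_S\|=\|\ler_{S^*}\|$. The adjoint is a projection, so its range $U\hs(S^*)$ equals $(\ker\ler_S)^\perp$. Consequently, for $F\in\hs(S)$,
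\[
s(F):=\sup_{\substack{G\in\hs(S^*)\\ \|G\|\le1}}|\lma F,G\rma|
=\operatorname{dist}(F,\ker\ler_S)=\min\{\|f\|_S:\ler_Sf=F\}.
\]
Grouping the vectors $f$ according to their images $F$, we obtain
\[
\|\ler_S\|=\sup_{f\ne0}\frac{\|\ler_Sf\|_S}{\|f\|_S}=\sup_{0\ne F\in\hs(S)}\frac{\|F\|_S}{s(F)} .
\]
This is the first inf-sup formula in (e). The second is the same formula for $S^*$. Both constants are positive because $\|\ler_S\|<\infty$.

A bounded functional on $\hs(S)$ has the form $\lma\cdot,g\rma$ with $g\in L^2(S^*)$, by \eqref{E:U} and the Riesz theorem. By \eqref{E:adj} we may replace $g$ with $\ler_{S^*}g\in\hs(S^*)$. This representative is unique because the second inf-sup constant is positive. The same argument applies to functionals on $\hs(S^*)$. Theorem \ref{T:main} is proved. \qed

\begin{Remark}\label{R:pv}
The formula in [Bar] for the Leray transform is $\frac12f(z)+\kappa^{-1}\operatorname{P.V.}\lma f,\Phi_z\rma$. For $f\in\Lambda$ it equals
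\[
\Bigl(\frac12+\operatorname{P.V.}\!\int_SK(z,\zeta)\,d\lambda(\zeta)\Bigr)f(z)
+\int_S\bigl(f(\zeta)-f(z)\bigr)K(z,\zeta)\,d\lambda(\zeta),
\]
where the last integral converges absolutely. The choice of excised neighborhoods therefore affects only the principal value of $\int_SK\,d\lambda$. In the jump formula of [KeSt], on which [Bar] relies, that value is $\frac12$, and no other value would fix the function $1\in\hs(S)$. So the formula is \eqref{E:bv}, and the two definitions of $\ler_S$ agree. Principal values play no part in the proof above.
\end{Remark}

\begin{thebibliography}{BaEd}

\bibitem[Aiz]{Aiz} L. A\u{\i}zenberg, \emph{The general form of a linear continuous functional in spaces of functions holomorphic in convex domains in $\C^n$}, Soviet Math. Dokl. \textbf{7} (1966), 198--202.

\bibitem[APS]{APS} M. Andersson, M. Passare and R. Sigurdsson, \emph{Complex Convexity and Analytic Functionals}, Progr. Math. 225, Birkh\"auser, 2004.

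\bibitem[Bar]{Bar} D. E. Barrett, \emph{Holomorphic projection and duality for domains in complex projective space}, Trans. Amer. Math. Soc. \textbf{368} (2016), 827--850; arXiv:0810.0858.

\bibitem[BaEd]{BaEd} D. E. Barrett and L. D. Edholm, \emph{The Leray transform: factorization, dual CR structures, and model hypersurfaces in $\CP^2$}, Adv. Math. \textbf{364} (2020), 107012.

\bibitem[Bra]{Bra} M. Bramanti, \emph{Singular integrals in nonhomogeneous spaces: $L^2$ and $L^p$ continuity from H\"older estimates}, Rev. Mat. Iberoam. \textbf{26} (2010), 347--366.

\bibitem[FMM]{FMM} E. Fabes, I. Mitrea and M. Mitrea, \emph{On the boundedness of singular integrals}, Pacific J. Math. \textbf{189} (1999), 21--29.

\bibitem[KeSt]{KeSt} N. Kerzman and E. M. Stein, \emph{The Szeg\H o kernel in terms of Cauchy--Fantappi\`e kernels}, Duke Math. J. \textbf{45} (1978), 197--224.

\bibitem[Kre]{Kre} M. G. Kre\u{\i}n, \emph{Compact linear operators on functional spaces with two norms} (1947), English translation in Integral Equations Operator Theory \textbf{30} (1998), 140--162.

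\bibitem[LaSt]{LaSt} L. Lanzani and E. M. Stein, \emph{The Cauchy integral in $\C^n$ for domains with minimal smoothness}, Adv. Math. \textbf{264} (2014), 776--830; arXiv:1311.5167.

\bibitem[Ler]{Ler} J. Leray, \emph{Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique complexe (Probl\`eme de Cauchy III)}, Bull. Soc. Math. France \textbf{87} (1959), 81--180.

\bibitem[Lin]{Lin} N. Lindholm, \emph{A Paley--Wiener theorem for convex sets in $\C^n$}, Bull. Sci. Math. \textbf{126} (2002), 289--314.

\bibitem[Mar]{Mar} A. Martineau, \emph{Sur la topologie des espaces de fonctions holomorphes}, Math. Ann. \textbf{163} (1966), 62--88.

\bibitem[Ran]{Ran} R. M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Grad. Texts in Math. 108, Springer, 1986.

\bibitem[Wit]{Wit} R. Wittmann, \emph{Application of a theorem of M. G. Kre\u{\i}n to singular integrals}, Trans. Amer. Math. Soc. \textbf{299} (1987), 581--599.

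\end{thebibliography}

\end{document}
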